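\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Persistence of endemic equilibria in patchy environment with reducible transmission and critical regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which equilibria of a collection of isolated regions survive the introduction of weak travel. Knipl and R\"ost answered this question for epidemic models with irreducible local transmission, nonsingular Jacobians and local reproduction numbers different from one. We give a necessary and sufficient condition that needs no irreducibility, with a bound on the travel volume that is independent of the network and of the number of regions. We then allow any number of regions to have a simple zero eigenvalue, with degeneracy of arbitrary order. In the setting of Knipl and R\"ost, with isolated disease free states, an equilibrium persists for all small travel rates exactly when the disease free state is asymptotically stable in every uninfected region that the infection can reach. This includes reproduction numbers equal to one. If the proportions of the travel rates are fixed, such regions give rise to a further threshold, which we compute. The results are applied to count the equilibria of a multistrain model.
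\end{abstract}

\section{Introduction}

When an epidemic model is posed on several regions with no movement between them, every combination of local steady states is a steady state of the whole system. Many of these combinations lie on the boundary of the nonnegative cone, because the disease, or one of its strains, is missing somewhere. Arbitrarily weak travel can push such a point out of the cone. To know the possible outcomes of the epidemic, one has to decide which of them remain.

Knipl and R\"ost \cite{KR} solved this problem for a broad class of compartmental models. Their main result (Corollary 6.7 in the arXiv version) says that a boundary equilibrium is lost if and only if some disease free region with local reproduction number $\rn^i>1$ is reachable from an endemic region. The proof continues the equilibrium by the implicit function theorem and finds the first nonzero derivative of the branch. It requires a nonsingular Jacobian, which excludes $\rn^i=1$ and the turning point of a backward bifurcation. It also requires $r-1$ derivatives for $r$ regions, componentwise positive local endemic states, and irreducibility of the matrices $F^i-V^i$ of the linearized infection. The last two conditions exclude multistrain models.

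Continuation from uncoupled patches goes back to Karlin and McGregor \cite{KM} and Levin \cite{Le}. It was later applied to single species with mixed density dependence \cite{KR2}, and Slav\'{\i}k \cite{Sl} used it to obtain a nonnegativity criterion for stationary states of reaction--diffusion systems on graphs. We use degree theory in its place. The index of a boundary equilibrium, and the principle that uninvadable equilibria are the ones to survive immigration, are due to Dancer \cite{Da} and Hofbauer \cite{Ho}. The invariant faces on which we compute the index correspond to the siphons of reaction network theory \cite{ADS,AAH}.

The purpose of this paper is to decide persistence in the reducible and singular cases. For nonsingular equilibria the answer is the sign of one spectral bound in each region, computed on the compartments that travel can fill (Theorem \ref{th:reg}). Our main result, Theorem \ref{th:main}, extends this to regions with a simple zero eigenvalue. It needs one derivative only and no condition on higher order terms, and the equilibrium need not be isolated. In the setting of \cite{KR} it settles all values of the reproduction numbers of the disease free regions (Corollary \ref{cor:main}). These theorems concern all small travel rates on a given network. If the rates are multiples of one parameter, as in \cite{KR}, an equilibrium that fails our criterion may still survive for particular proportions. Theorem \ref{th:ray} gives the threshold at which this happens.

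Section \ref{sec:model} describes the model, and section \ref{sec:inv} gives the obstruction to persistence. Nonsingular equilibria are treated in section \ref{sec:reg} and singular ones in section \ref{sec:sing}. Section \ref{sec:ray} deals with fixed proportions of travel, and section \ref{sec:app} contains the application.

\section{Model formulation}\label{sec:model}

There are $r$ regions with $d$ compartments each. Without travel, the state $u^i\in\R^d_+$ of region $i$ obeys $\dot u^i=h^i(u^i)$. With travel,
\begin{equation}\tag{$T$}\label{T}
\dot u^i_k=h^i_k(u^i)+\sum_{j\ne i}\bigl(\alpha^{ij}_ku^j_k-\alpha^{ji}_ku^i_k\bigr).
\end{equation}
A \emph{network} $G$ is a set of \emph{links} $(k,j,i)$, each allowing compartment $k$ to move from region $j$ to region $i$. \emph{Rates on $G$} are numbers $\alpha^{ij}_k\ge0$ that vanish unless $(k,j,i)\in G$. They are \emph{full} if they are positive on every link. We write $|\cdot|$ for the maximum norm and put
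\[
\|\alpha\|=\max_{i,k}\sum_{j\neq i}(\alpha^{ij}_k+\alpha^{ji}_k).
\]
The travel term has operator norm at most $\|\alpha\|$. Equilibria are always understood to be nonnegative.

Fix an equilibrium $E^0=(\hat u^1,\dots,\hat u^r)$ of the disconnected system.

\begin{definition}
$E^0$ \emph{persists} on $G$ if for every $\varepsilon>0$ there is $\delta>0$ such that \eqref{T} has an equilibrium within $\varepsilon$ of $E^0$ for all rates on $G$ with $\|\alpha\|<\delta$. It \emph{disappears} if there are $\varepsilon,\delta>0$ such that no such equilibrium exists for any full rates with $\|\alpha\|<\delta$.
\end{definition}

Let $P^i=\supp\hat u^i$ be the set of compartments present in region $i$. Let $N^i$ be a ball in $\R^d_+$ around $\hat u^i$, so small that these compartments are positive on it. A set $\Sigma\supset P^i$ of compartments is \emph{closed} if $h^i_k(u)=0$ whenever $k\notin\Sigma$, $u\in N^i$ and $\supp u\subset\Sigma$. Throughout the paper we assume the following.
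\begin{itemize}
\item[(A1)] $h^i$ is $C^1$ on a neighbourhood of $N^i$ in $\R^d$, and $h^i_k(u)\ge0$ if $u\in N^i$ and $u_k=0$.
\item[(A2)] If $u\in N^i$ and $h^i_k(u)=0$ for all $k\notin\supp u$, then $\supp u$ is closed.
\end{itemize}
Condition (A2) says that whether the empty compartments receive any inflow depends only on which compartments are occupied. It holds when the inflow into an empty compartment is a sum of monomials with positive, possibly state dependent, coefficients. Thus mass action, standard incidence, mutation, superinfection and coinfection are allowed. We write $J^i=Dh^i(\hat u^i)$.

The models of \cite{KR} have $u=(x,y,z)$, consisting of infected, susceptible and removed classes, and
\begin{equation}\label{KR}
\dot x=(\mathcal F^i(u)-V^i)x,\qquad \dot y=g^i(u)-\diag(y)\mathcal B^i(u)x,\qquad \dot z=-D^iz+Z^ix.
\end{equation}
Here $\mathcal F^i\ge0$, $\mathcal B^i$ and $g^i$ are $C^1$, $V^i$ is a nonsingular M-matrix, $D^i$ is diagonal with positive diagonal entries, and $Z^i\ge0$ has no zero row. At the disease free state $(0,y^i_0,0)$ we have $y_0^i>0$, and the eigenvalues of $\partial_yg^i$ have negative real parts. The value of $\mathcal F^i$ there is $F^i$, and $\rn^i$ is the spectral radius of $F^i(V^i)^{-1}$.

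\begin{example}[Irreducible transmission]\label{ex:irr}
This is the setting of the main theorem of \cite{KR}, whose terminology we keep. In $E^0$ each region of \eqref{KR} is either EAT (endemic in the absence of traveling), with $\hat u^i>0$, or DFAT (disease free in the absence of traveling), with $F^i-V^i$ irreducible. For small $N^i$, condition (A2) holds. Indeed, supports with $x=0$ are closed, and by irreducibility a point with $x\neq0$ and no inflow into its empty compartments is positive. A DFAT region is \emph{reachable} if a chain of links of infected classes leads to it from an EAT region.
\end{example}

\begin{example}[Reducible transmission]\label{ex:red}
In \eqref{KR} let $\hat y^i>0$, and let each off-diagonal entry of $\mathcal F^i-V^i$ be either positive or identically zero on $N^i$. Draw an arrow $l\to k$ for each such positive $(k,l)$ entry, and likewise for $Z^i$. A set containing $P^i$ is closed exactly when no arrow leaves it, and (A2) holds. We speak of a \emph{common pattern} if the arrows are the same in all regions. The multigroup, stage progression and multistrain examples of \cite{KR}, with positive parameters, have a common pattern.
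\end{example}

\section{Reachable compartments and invasion}\label{sec:inv}

Intersections of closed sets are closed, so the following definition makes sense.

\begin{definition}
Let $\Sigma^1,\dots,\Sigma^r$ be the smallest closed sets such that $k\in\Sigma^j$ and $(k,j,i)\in G$ imply $k\in\Sigma^i$. Put $Q^i=\Sigma^i\setminus P^i$, and let $U^i$ be the complement of $\Sigma^i$. The \emph{invasion exponent} of region $i$ is
\[
s^i=s(A^i),\qquad A^i=J^i_{Q^iQ^i},
\]
where $s$ is the largest real part of the eigenvalues, and $s^i=-\infty$ if $Q^i$ is empty.
\end{definition}

In Example \ref{ex:red}, $Q^i$ consists of the absent compartments that can be reached from present ones along arrows and links. Let $Y^i=\{u\ge0:\supp u\subset\Sigma^i\}$. On $\prod(Y^i\cap N^i)$ the equations of \eqref{T} for the compartments in $U^i$ are satisfied automatically, and we discard them when working on this face. The index $i$ is dropped when only one region is involved.

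The set $P$ is closed by (A2). Since $\Sigma$ is closed too, in the order $P,Q,U$ we have
\begin{equation}\label{block}
J=\begin{pmatrix}J_{PP}&*&*\\0&A&*\\0&0&J_{UU}\end{pmatrix}.
\end{equation}
For distinct $k,l\notin P$, (A1) gives $h_k(\hat u+te_l)\ge0$ for small $t>0$, so $J_{kl}\ge0$. In particular $A$ is a Metzler matrix. This structure is well known, see \cite{AAH}.

We use the following facts on a Metzler matrix $A$ \cite{BP}. The number $s(A)$ is an eigenvalue with nonnegative left and right eigenvectors. If $A$ is irreducible, this eigenvalue is simple and the eigenvectors are positive. Principal submatrices have spectral bound at most $s(A)$, with equality for some irreducible one. If $s(A)<0$, then $-A^{-1}\ge0$. Finally, if $A=F-V$ with $F\ge0$ and $V$ a nonsingular M-matrix, then $s(A)$ has the sign of $\rho(FV^{-1})-1$ \cite{DW}. In Example \ref{ex:irr}, therefore, $s^i$ has the sign of $\rn^i-1$ in the reachable DFAT regions, and $s^i<0$ in all other regions.

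\begin{lemma}\label{lem:supp}
For full rates, every equilibrium $u\in\prod N^i$ of \eqref{T} satisfies $\supp u^i\supset\Sigma^i$ for all $i$.
\end{lemma}
\begin{proof}
If $u^i_k=0$, the equation reads $h^i_k(u^i)+\sum_j\alpha^{ij}_ku^j_k=0$. All terms are nonnegative, so all vanish. Hence the supports are closed by (A2), and $(k,j,i)\in G$ with $u_k^j>0$ implies $u_k^i>0$. The claim follows from the minimality of the $\Sigma^i$.
\end{proof}

\begin{lemma}\label{lem:perron}
Let $K$ be disjoint from $P^i$, and let $J^i_{KK}$ be irreducible with $s(J^i_{KK})>0$. There are $\varepsilon,\delta>0$, depending only on $h^i$ and $\hat u^i$, such that $u^i_K=0$ at every equilibrium with $|u^i-\hat u^i|<\varepsilon$ and $\|\alpha\|<\delta$.
\end{lemma}
\begin{proof}
Write $u=u^i$, and let $u^\circ$ be $u$ with its $K$-components replaced by zero. Then $h_K(u^\circ)\ge0$, and $h_K(u)-h_K(u^\circ)=J_{KK}u_K+o(|u_K|)$ as $u\to\hat u$. The equilibrium equation gives $h_K(u)\le\|\alpha\|u_K$. Multiplying by a positive left Perron vector $\psi$ of $J_{KK}$, we get
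\[
\bigl(s(J_{KK})-\|\alpha\|-o(1)\bigr)\,\psi\cdot u_K\le0 .
\]
Thus $u_K=0$.
\end{proof}

If $s^i>0$, such a set $K$ can be found inside $Q^i$, and the two lemmas give the following.

\begin{corollary}\label{cor:inv}
If $s^i>0$ for some $i$, then $E^0$ disappears, whatever the Jacobians are.
\end{corollary}

\section{Regular equilibria without irreducibility}\label{sec:reg}

We recall the index on a face $Y=\R^\Sigma_+$ (cf.\ \cite{Da,Ho}). Let $\Omega\subset Y$ be bounded and open relative to $Y$, with relative boundary $\partial\Omega$. A continuous field $f:\overline\Omega\to\R^\Sigma$ is \emph{inward} if $f_k(u)\ge0$ whenever $u_k=0$. Write $u=u^+-u^-$ for the decomposition into positive and negative parts, and put $\tilde f(u)=f(u^+)+u^-$. If $u_k<0$, then $\tilde f_k(u)>0$, so $\tilde f$ and $f$ have the same zeros. When $f\ne0$ on $\partial\Omega$, define
\[
\ind(f,\Omega)=\deg\bigl(-\tilde f,\{u\in\R^\Sigma:u^+\in\Omega,\ |u^-|<1\},0\bigr).
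\]
The index inherits the properties of the Brouwer degree. It is invariant under inward homotopies with no zeros on $\partial\Omega$, additive, and multiplicative on products. If it is nonzero, then $f$ has a zero in $\Omega$. On a face consisting of one point the index is $1$.

Call $\hat u^i$ \emph{essential} if every neighbourhood of it contains a set $\Omega^i\subset Y^i$ with $\ind(h^i,\Omega^i)\ne0$.

\begin{proposition}\label{prop:ess}
If every $\hat u^i$ is essential, then $E^0$ persists.
\end{proposition}
\begin{proof}
Choose the sets $\Omega^i$ within $\varepsilon$ of $\hat u^i$, and let $\Omega=\prod\Omega^i$. Let $m>0$ be a common lower bound for $|h^i|$ on $\partial\Omega^i$. A point of $\partial\Omega$ has a component in some $\partial\Omega^i$. So if $\|\alpha\|(|E^0|+\varepsilon)<m$, the inward homotopy with rates $t\alpha$, $0\le t\le1$, has no zero on $\partial\Omega$. The field in \eqref{T} then has index $\prod\ind(h^i,\Omega^i)\ne0$ on $\Omega$.
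\end{proof}

\begin{lemma}\label{lem:index}
Let $h$ be an inward $C^1$ field near its zero $\hat u\in Y$, and let $B$ be a sufficiently small ball in $Y$ around $\hat u$.
\begin{itemize}
\item[(a)] If $J_{PP}$ is invertible and $s(A)<0$, then $\hat u$ is the only zero in $\overline B$ and $\ind(h,B)=\pm1$.
\item[(b)] If $\hat u$ is asymptotically stable in $Y$, then $\ind(h,B)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Inwardness gives $J_{QP}=0$, so $J_{\Sigma\Sigma}$ is invertible. Deform $h$ linearly into $J_{\Sigma\Sigma}(u-\hat u)$. Then deform $J_{PQ}$ linearly into $0$ and $A$ into $-I$. All these fields are inward, with $\hat u$ as their only zero in $\overline B$. The last one has $\tilde f(u)=(J_{PP}(u_P-\hat u_P),-u_Q)$, so the index is $\pm1$.

(b) We follow the classical argument of Krasnosel'ski\u{\i} \cite{KZ}. Let $\pi_t$ be the flow and let $\overline B$ lie in the basin of $\hat u$. The inward fields $(\pi_t(u)-u)/t$ tend to $h$ as $t\to0$. They have no zeros on $\partial B$, since $\partial B$ contains no periodic or stationary point. For large $t$ we have $\pi_t(\overline B)\subset B$. We may then deform $\pi_t$ linearly into the constant $\hat u$, which gives index $1$.
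\end{proof}

Call region $i$ \emph{regular} if $J^i_{PP}$ is invertible and $s^i<0$.

\begin{theorem}\label{th:reg}
Assume that $J^i_{PP}$ is invertible and $s^i\ne0$ for every $i$; this holds if all $J^i$ are invertible. Then $E^0$ persists if $s^i<0$ for all $i$, and disappears otherwise.

If all $J^i$ are invertible, \eqref{T} has at most one equilibrium near $E^0$ for small rates. For full rates its support in region $i$ is exactly $\Sigma^i$. If $E^0$ is hyperbolic, this equilibrium is hyperbolic with the same unstable dimension.

If the pairs $(h^i,\hat u^i)$ come from a fixed finite list, the neighbourhoods and the bounds on $\|\alpha\|$ can be chosen independently of $r$ and $G$.
\end{theorem}
\begin{proof}
The first statement follows from Corollary \ref{cor:inv}, Lemma \ref{lem:index}(a) and Proposition \ref{prop:ess}.

Let $\omega(\varepsilon)$ bound the operator norms of $Dh^i-J^i$ within $\varepsilon$ of $\hat u^i$. Two equilibria $u,u'$ within $\varepsilon$ of $E^0$ satisfy
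\[
|u-u'|\le\max_i\|(J^i)^{-1}\|\,(\omega(\varepsilon)+\|\alpha\|)\,|u-u'| ,
\]
so they coincide if $\varepsilon$ and $\|\alpha\|$ are small. The equilibrium given by Proposition \ref{prop:ess} lies in $\prod Y^i$, and Lemma \ref{lem:supp} identifies its support. Its Jacobian differs from $\diag(J^i)$ by at most $\omega(\varepsilon)+\|\alpha\|$. In the hyperbolic case the resolvents of the $J^i$ are bounded on the imaginary axis, so no eigenvalue crosses that axis along the segment between the two matrices.

Every constant used is a maximum or minimum of quantities determined by $h^i$, $\hat u^i$ and one of the finitely many faces of $\R^d_+$. This gives the last statement.
\end{proof}

In Example \ref{ex:irr} we recover the criterion of \cite{KR}, now for $C^1$ models. The theorem also yields an exact count.

\begin{corollary}\label{cor:count}
Let $h^i$ be continuous on a compact set $X^i\subset\R^d_+$. Suppose that each zero of $h^i$ in $X^i$ is interior to $X^i$ relative to $\R^d_+$, satisfies (A1) and (A2), and has an invertible Jacobian. For small full rates, the equilibria of \eqref{T} in $\prod X^i$ correspond bijectively to those $E^0\in\prod X^i$ for which all $s^i<0$. For a fixed finite list of pairs $(h^i,X^i)$, the bound on $\|\alpha\|$ is independent of $r$ and $G$.
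\end{corollary}
\begin{proof}
Each $h^i$ has finitely many zeros in $X^i$, and $|h^i|$ is bounded below outside small balls around them. For small $\|\alpha\|$ every equilibrium in $\prod X^i$ is therefore close to some $E^0$, and Theorem \ref{th:reg} applies.
\end{proof}

\section{When the Jacobian is singular --- regions at a threshold}\label{sec:sing}

In this section we assume:
\begin{itemize}
\item[(A3)] If $s^i\le0$ and region $i$ is not regular, then $0$ is an algebraically simple eigenvalue of $J^i$.
\end{itemize}
By \eqref{block}, such a region is of one of two types. It is \emph{critical} if $s^i=0$. It is \emph{degenerate} if $s^i<0$ and $J^i_{PP}$ is singular, as at the turning point of a backward bifurcation.

\subsection{The reduced equation of a region}

Consider a region of either type, and let $v$ and $\psi$ be right and left null vectors of $J$. Since $\psi\cdot v\ne0$, we can choose a compartment $\kappa$ and normalize so that $\psi_\kappa=v_\kappa=1$. In a degenerate region, \eqref{block} shows that $v$ is supported in $P$, so $\kappa\in P$. In a critical region $v_U=0$ and $\psi_P=0$, and $v_Q,\psi_Q$ are null vectors of $A$. Hence $\kappa\in Q$ and $v_Q,\psi_Q\ge0$.

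The adjugate of $J$ is a nonzero multiple of $v\psi^T$, so deleting row and column $\kappa$ from $J$ leaves an invertible matrix. The equations
\[
h_k(u)=0\quad(k\ne\kappa),\qquad u_\kappa=\hat u_\kappa+\xi
\]
therefore have a unique solution $u=\gamma(\xi)$ near $\hat u$. We put
\[
\varphi(\xi)=h_\kappa(\gamma(\xi)),\qquad\text{so that }\varphi(0)=0.
\]
Thus $-\varphi(\xi)$ is the immigration into compartment $\kappa$ that holds it at the level $\hat u_\kappa+\xi$.

\begin{lemma}\label{lem:force}
If $u$ is near $\hat u$ and $h(u)+p=0$, then $\varphi(u_\kappa-\hat u_\kappa)+\tilde\psi\cdot p=0$ for a vector $\tilde\psi$ that tends to $\psi$ as $u\to\hat u$.
\end{lemma}
\begin{proof}
The map $(u,t)\mapsto(q,\xi)=(h(u)-te_\kappa,u_\kappa-\hat u_\kappa)$ is a local diffeomorphism at $(\hat u,0)$. Let $t=\Phi(q,\xi)$ be the last component of its inverse. Then $\Phi(0,\xi)=\varphi(\xi)$. Multiplying $dq=J\,du-e_\kappa\,dt$ by $\psi$ gives $\partial_q\Phi(0,0)=-\psi$. By hypothesis $\Phi(-p,u_\kappa-\hat u_\kappa)=0$, and the mean value theorem in $q$ gives the claim.
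\end{proof}

\begin{definition}
A critical region is \emph{absorbing} if $\varphi(\xi)<0$ for some arbitrarily small $\xi>0$. A degenerate region is \emph{absorbing} if $\varphi$ takes both signs in every neighbourhood of $0$.
\end{definition}

By Lemma \ref{lem:force}, the choice of $\kappa$ does not affect this property.

\begin{lemma}\label{lem:abs}
In a critical region $\gamma(\xi)\in Y$ for small $\xi\ge0$. In an absorbing region of either type, $\hat u$ is essential.
\end{lemma}
\begin{proof}
Let $f^c$ be the field on $Y$ obtained from $h$ by replacing $h_\kappa$ with $\pm(\hat u_\kappa+c-u_\kappa)$. In a critical region we use only the plus sign and $c\ge0$, so that $f^c$ is inward.

Lemma \ref{lem:index}(a) applies to $f^0$. In the degenerate case its $P$-block is invertible and $A$ is unchanged. In the critical case $J_{PP}$ is unchanged, and the new $Q$-block has the eigenvalue $-1$ and the eigenvalues of $A$ with row and column $\kappa$ deleted. The latter matrix is Metzler and invertible, with spectral bound at most $s(A)=0$. Its spectral bound is therefore negative.

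Fix a small ball $B\subset Y$. By homotopy, $\ind(f^c,B)=\pm1$ for small $c$. Since $h_U=0$ on $\overline B$, a point of $\overline B$ at which $h_k=0$ for all $k\in\Sigma\setminus\{\kappa\}$ lies on $\gamma$. So $f^c$ has exactly one zero in $\overline B$, namely $\gamma(c)$. This proves the first claim.

Now let the region be absorbing. In the critical case choose a small $\xi_+>0$ with $\varphi(\xi_+)<0$, and put $c=0$ and $\Omega=\{u\in B:u_\kappa<\xi_+\}$. In the degenerate case choose small $\xi_-<c<\xi_+$ with $\varphi(\xi_-)\varphi(\xi_+)<0$, and put
\[
\Omega=\{u\in B:\xi_-<u_\kappa-\hat u_\kappa<\xi_+\}.
\]
Choose the sign in $f^c$ so that $f^c_\kappa$ has the sign of $\varphi(\xi_\pm)$ on the corresponding end of $\Omega$.

The zeros of $(1-t)h+tf^c$ in $\overline\Omega$ lie on a short arc of $\gamma$, and so they avoid $\partial B$. They also avoid the ends of $\Omega$, because there the $\kappa$-component has a strict sign at the points of $\gamma$. Hence $\ind(h,\Omega)=\ind(f^c,\Omega)=\ind(f^c,B)=\pm1$.
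\end{proof}

\subsection{The criterion for persistence}

For the converse, travel must be able to act on the singular direction. Let $G_i$ be $G$ with all links into or out of region $i$ removed. We say that region $i$ \emph{imports} compartment $k$ if there is a link $(k,j,i)\in G$ such that $k$ belongs to the set $\Sigma^j$ computed for $G_i$.
\begin{itemize}
\item[(A4)] Each critical region imports a compartment $k$ with $\psi_k>0$. Each degenerate region imports a compartment $k\in P^i$ with $\psi_k\ne0$, and has an outgoing link in the same compartment.
\end{itemize}
For a degenerate region of \eqref{KR} it suffices that some susceptible class with $\psi_k\ne0$ can both enter and leave. For critical regions the condition is automatic in the cases of interest.

\begin{lemma}\label{lem:auto}
In Example \ref{ex:irr}, and in Example \ref{ex:red} with a common pattern, every critical region satisfies (A4).
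\end{lemma}
\begin{proof}
In Example \ref{ex:irr} a critical region is a reachable DFAT region, and $\psi$ is positive on all infected classes. The last link of a shortest chain from an EAT region is the required import.

In Example \ref{ex:red}, take a path of arrows and links from a present compartment to the compartment $\kappa$ of region $i$. Let $k$ be the first compartment that the path visits in region $i$. As the pattern is common, arrows within region $i$ lead from $k$ to $\kappa$. The compartments on this route lie in $Q^i$, because $P^i$ and $\Sigma^i$ are closed and $\kappa\notin P^i$. In particular the path does not start at $k$, so $k$ is imported. An arrow $l\to m$ in $Q^i$ means $A_{ml}>0$. If $\psi_m>0$, then $0=(\psi_Q^TA)_l\ge\psi_mA_{ml}+\psi_lA_{ll}$ forces $\psi_l>0$. Going backwards from $\kappa$, we obtain $\psi_k>0$.
\end{proof}

\begin{theorem}\label{th:main}
Assume (A1)--(A4). Then $E^0$ persists on $G$ if and only if $s^i\le0$ for all $i$ and every critical or degenerate region is absorbing. The condition is sufficient without (A4).
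\end{theorem}
\begin{proof}
Sufficiency follows from Lemmas \ref{lem:index}(a) and \ref{lem:abs} and Proposition \ref{prop:ess}. The inequalities $s^i\le0$ are necessary by Corollary \ref{cor:inv}. Suppose that region $i$ is critical or degenerate but not absorbing, and take $k$ from (A4). We find arbitrarily small rates for which a fixed neighbourhood of $E^0$ contains no equilibrium.

Take rates that are positive on $G_i$ and on the importing link $(k,j,i)$, and zero on all other links. By Lemma \ref{lem:supp} for this subnetwork, an equilibrium near $E^0$ has $u^j_k>0$. Therefore
\begin{equation}\label{onelink}
h^i(u^i)+pe_k=0
\end{equation}
with $p>0$. If the region is critical, Lemma \ref{lem:force} gives $\varphi(u^i_\kappa)=-\tilde\psi_kp<0$. But $u^i_\kappa\ge0$, and $\varphi\ge0$ on a right neighbourhood of $0$, a contradiction.

If the region is degenerate, then either $\varphi\ge0$ or $\varphi\le0$ throughout a neighbourhood of $0$. Using only the outgoing link gives \eqref{onelink} with $p<0$. So we can choose the rates to make $\psi_kp$ positive in the first case and negative in the second. Either way $\varphi+\tilde\psi_kp\ne0$, contrary to Lemma \ref{lem:force}.
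\end{proof}

The set of rates for which a closed ball around $E^0$ contains no equilibrium is open. Hence the rates in this proof can be perturbed to full ones.

For critical regions, absorption has a dynamical meaning.

\begin{proposition}\label{prop:stab}
In a critical region, let $\hat u$ be an isolated equilibrium in $Y$, and let the nonzero eigenvalues of $J_{\Sigma\Sigma}$ have negative real parts. Then the region is absorbing if and only if $\hat u$ is asymptotically stable in $Y$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:abs} and isolation, $\varphi$ has a strict sign on a small interval $(0,\varepsilon]$. Suppose that it is positive. For small $p>0$ the field $h+pe_\kappa$ has no zero in a small ball $B$, since a zero would give $\varphi(u_\kappa)=-p$. So $\ind(h,B)=0$, and $\hat u$ is not asymptotically stable by Lemma \ref{lem:index}(b).

Suppose that the sign is negative. Work in $\R^\Sigma$, and let $h_\perp$ be the projection of $h(u)$ onto $\psi^\perp$ along $v$. Choose an inner product on $\psi^\perp$ with $\langle Jw,w\rangle\le-\mu\|w\|^2$ for some $\mu>0$. Along solutions in $Y$ near $\hat u$ we have $\dot h=Dh(u)h=Jh_\perp+o(|h|)$. Thus the upper right derivative of $\|h_\perp\|$ is at most $-\mu\|h_\perp\|+o(|h|)$.

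Lemma \ref{lem:force} with $p=-h(u)$ gives $\tilde\psi\cdot h=\varphi(u_\kappa)\le0$. Hence $\psi\cdot h\le-|\psi\cdot h|+o(|h|)$. The function $L(u)=\psi\cdot u+\|h_\perp\|$ is nonnegative on $Y$ and vanishes at $\hat u$, and near $\hat u$
\[
D^+L\le-|\psi\cdot h|-\mu\|h_\perp\|+o(|h|)\le-c\,|\dot u|
\]
for some $c>0$. So an orbit has length at most $L(u(0))/c$ as long as it stays near $\hat u$. It follows that $\hat u$ is stable and that nearby solutions converge. Their limits are equilibria, hence equal to $\hat u$.
\end{proof}

\begin{example}[The hypotheses (A2) and (A4) cannot be omitted]
Let a region with $\hat u=0$ receive links from a region with equations $\dot u_k=1-u_k$. First take
\[
\dot u_1=-u_1,\qquad\dot u_2=u_1-u_2,\qquad\dot u_3=u_3+(u_1-u_2)^2,
\]
with a link in compartment $1$. Here (A2) fails. Although $s=1$, an import $p$ gives the equilibrium $(p,p,0)$. Next take
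\[
\dot u_1=-u_1,\qquad\dot u_2=-u_2,\qquad\dot u_3=u_3^2-2(u_1+u_2)u_3+u_1u_2,
\]
with links in compartments $1$ and $2$. Here only (A4) fails. Although $\varphi(\xi)=\xi^2$, the last right hand side has a small root $u_3\ge0$ for all small $u_1,u_2\ge0$. In both cases $E^0$ persists.
\end{example}

In Example \ref{ex:irr}, the DFAT regions satisfy (A3) by the Perron--Frobenius theorem and (A4) by Lemma \ref{lem:auto}. A reachable DFAT region has $Y=\R^d_+$. Its disease free state is asymptotically stable if $\rn^i<1$ and unstable if $\rn^i>1$ \cite{DW}. We can therefore summarize the section for the setting of \cite{KR} as follows.

\begin{corollary}\label{cor:main}
In Example \ref{ex:irr}, let the Jacobians of the EAT regions be invertible. Then $E^0$ persists if and only if each reachable DFAT region either has $\rn^i<1$, or has $\rn^i=1$ and is absorbing. If the disease free states with $\rn^i=1$ are isolated, then $E^0$ persists if and only if the disease free state of every reachable DFAT region is locally asymptotically stable in $\R^d_+$ in the absence of travel.
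\end{corollary}

\section{Critical regions with fixed proportions of travel}\label{sec:ray}

We now let the matrix of rates from $j$ to $i$ be $\alpha C^{ij}$, where the diagonal matrices $C^{ij}\ge0$ are fixed and the scalar $\alpha>0$ tends to zero. The network consists of the positive entries, and $C^{ij}_x$ denotes the infected block. We work in Example \ref{ex:irr}, with invertible Jacobians in the EAT regions. In view of Corollary \ref{cor:inv}, we assume that no reachable DFAT region has $\rn^i>1$.

Let $\K$ be the set of DFAT regions with $\rn^i=1$. For $i\in\K$ write $M^i(u)=\mathcal F^i(u)-V^i$. In this section $v^i$ and $\psi^i$ are positive right and left null vectors of $F^i-V^i$ with $\psi^i\cdot v^i=1$, and $\xi_i=\psi^i\cdot x^i$. Put $\eta=(y,z)$, and note that $J^i_{\eta\eta}$ is invertible. Let $\tau^i$ be the $\eta$-part of $\sum_j(C^{ij}\hat u^j-C^{ji}\hat u^i)$, and set
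\[
\bar v^i=\bigl(v^i,-(J^i_{\eta\eta})^{-1}J^i_{\eta x}v^i\bigr),\qquad
\bar\tau^i=\bigl(0,-(J^i_{\eta\eta})^{-1}\tau^i\bigr).
\]
For a DFAT region $j$ with $\rn^j<1$, let $\pi^j=(V^j-F^j)^{-1}\sum_{l\text{ EAT}}C_x^{jl}\hat x^l\ge0$. With $C^{ii}=0$, define for $i,j\in\K$
\begin{align*}
a_i&=\psi^i\cdot DM^i(\hat u^i)[\bar v^i]\,v^i,&
b_i&=\psi^i\cdot\Bigl(DM^i(\hat u^i)[\bar\tau^i]-\sum_lC_x^{li}\Bigr)v^i,\\
c_{ij}&=\psi^i\cdot C_x^{ij}v^j,&
c_{i0}&=\sum_{l\text{ DFAT},\ \rn^l<1}\psi^i\cdot C_x^{il}\pi^l .
\end{align*}
The number $a_i$ is the usual coefficient for the direction of bifurcation \cite{DW,CS}. We assume that $a_i\ne0$ for all $i\in\K$. Region $i$ is \emph{forward} if $a_i<0$ and \emph{backward} if $a_i>0$. For reachable $i\in\K$, the vector $\gamma'(0)$ is a positive multiple of $\bar v^i$, and $\psi^i_\kappa\varphi(\xi)=\psi^i\cdot(M^i(\gamma(\xi))-M^i(\hat u^i))\gamma_x(\xi)$. So $\varphi(\xi)/\xi^2$ tends to a positive multiple of $a_i$, and the region is absorbing exactly when it is forward.

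For $i\in\K$, let $\ell_i$ be the least length of a chain of links of infected classes that leads from an EAT region to $i$ and otherwise visits only regions of $\K$. Put $\ell_i=\infty$ if there is no such chain. Let $\K_1=\{i\in\K:\ell_i<\infty\}$, and let $\K_2$ consist of the other reachable regions of $\K$. Our threshold is
\begin{equation}\label{sigma}
\sigma=\inf_{w\in(0,\infty)^{\K_2}}\ \max_{i\in\K_2}\ \frac{q_i(w)}{w_i},\qquad
q_i(w)=a_iw_i^2+b_iw_i+\sum_{j\in\K_2}c_{ij}w_j+c_{i0},
\end{equation}
a nonlinear version of the Collatz--Wielandt formula. We put $\sigma=-\infty$ if $\K_2$ is empty. If all regions of $\K_2$ are forward, then again $\sigma=-\infty$. If $\K_2$ is a single backward region $i$, then $\sigma=b_i+2\sqrt{a_ic_{i0}}$.

For the proof we allow an extra removal term $-\lambda_ix^i$, $\lambda_i\ge0$, in the regions of $\K$.

\begin{lemma}\label{lem:exp}
Consider a sequence of equilibria tending to $E^0$ as $\alpha\to0$. Eventually $x^j=0$ in the DFAT regions with $\rn^j>1$, while $x^j=\alpha\pi^j+o(\alpha)$ in those with $\rn^j<1$. If $i\in\K$ and $\lambda_i\to0$, then $x^i=\xi_i(v^i+o(1))$ and
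\begin{equation}\label{red}
\xi_i\bigl(a_i\xi_i+b_i\alpha-\lambda_i+o(\xi_i+\alpha)\bigr)+\alpha\sum_j\psi^i\cdot C_x^{ij}x^j=0 .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem:perron}, whose proof involves only the equations of region $j$. The second follows from $(V^j-F^j+o(1))x^j=\alpha\sum_lC_x^{jl}x^l$.

For $i\in\K$, let $I=\alpha\sum_jC^{ij}_xx^j\ge0$. The infected equations read
\begin{equation}\label{xeq}
(F^i-V^i)x^i+\Bigl(M^i(u^i)-M^i(\hat u^i)-\alpha\sum_lC_x^{li}-\lambda_i\Bigr)x^i+I=0 .
\end{equation}
Multiplication by $\psi^i>0$ shows that $I=o(\xi_i)$. Hence $(F^i-V^i)x^i=o(\xi_i)$. As $F^i-V^i$ is invertible on $(\psi^i)^\perp$, this gives $x^i=\xi_i(v^i+o(1))$. Linearizing the $\eta$-equations, we now obtain
\[
u^i-\hat u^i=\xi_i\bar v^i+\alpha\bar\tau^i+o(\xi_i+\alpha).
\]
Substitute this into \eqref{xeq} and multiply by $\psi^i$ to get \eqref{red}.
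\end{proof}

\begin{theorem}\label{th:ray}
Under the assumptions of this section the following hold.
\begin{itemize}
\item[(i)] If $\K_1$ contains a backward region, or if $\sigma>0$, then some neighbourhood of $E^0$ contains no equilibrium for any small $\alpha>0$.
\item[(ii)] If all regions of $\K_1$ are forward and $\sigma<0$, then every neighbourhood of $E^0$ contains an equilibrium for all small $\alpha>0$. It contains at least two if $\K_2$ has a backward region.
\item[(iii)] Along any sequence of equilibria tending to $E^0$ as $\alpha\to0$, the components of $x^i$ have exact order $\alpha^{1-2^{-\ell_i}}$ for $i\in\K_1$. They are $O(\alpha)$ in all other DFAT regions.
\end{itemize}
\end{theorem}

Fractional exponents like those in (iii) are known as amplification in the theory of feedforward networks \cite{GNR}.

\begin{proof}
\emph{Step 1: orders of magnitude.} Take a sequence as in (iii), so that all $\lambda_i=0$. We show by induction on $\ell$ that $\xi_i=O(\alpha^{1-2^{-\ell}})$ whenever $\ell_i\ge\ell$. This is trivial for $\ell=0$. If $\ell_i\ge\ell+1$, then every $j$ with $C^{ij}_x\ne0$ has $x^j=O(\alpha^{1-2^{-\ell}})$, by the induction hypothesis and Lemma \ref{lem:exp}. Then \eqref{red} gives $\xi_i^2=O(\alpha\xi_i+\alpha^{2-2^{-\ell}})$, which completes the induction.

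For the lower bound, let $\ell_i=\ell<\infty$. By induction, the preceding region on a shortest chain has all infected components of order at least $\alpha^{1-2^{1-\ell}}$. By \eqref{red}, $\xi_i(\xi_i+\alpha)$ has order at least $\alpha^{2-2^{1-\ell}}$. Hence $\xi_i$ has order at least $\alpha^{1-2^{-\ell}}$. In particular $\xi_i/\alpha\to\infty$, and the signs in \eqref{red} force $a_i<0$.

A region with $\ell_i=\infty$ receives no infecteds from EAT regions or from $\K_1$. For $w_i=\xi_i/\alpha$, equation \eqref{red} gives $w_i^2=O(1+\max_{\ell_j=\infty}w_j)$. So these $w_i$ are bounded, and (iii) is proved.

\emph{Step 2: proof of (i).} If the conclusion of (i) fails, there is a sequence as in Step 1, so all regions of $\K_1$ are forward. For $i\in\K_2$ we have $w_i>0$ by Lemma \ref{lem:supp}. Lemma \ref{lem:exp} and the nonnegativity of all terms give
\[
\frac1\alpha\sum_j\psi^i\cdot C^{ij}_xx^j\ge(1-o(1))\,m_i,\qquad m_i=\sum_{j\in\K_2}c_{ij}w_j+c_{i0}.
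\]
Dividing \eqref{red} by $\alpha\xi_i$, we get $a_iw_i+b_i+(1-o(1))m_i/w_i\le o(1)$. Thus $m_i/w_i$ is bounded, and $q_i(w)/w_i\le o(1)$ for all $i\in\K_2$. Therefore $\sigma\le0$.

\emph{Step 3: proof of (ii).} Fix $w>0$ with $q_i(w)<0$ for all $i\in\K_2$. Let $B=\prod B^i$ be a product of small balls $B^i\subset Y^i$, in each of whose closures $\hat u^i$ is the only zero of $h^i$. Put
\[
\Omega_\alpha=\{u\in B:\xi_i<\alpha w_i\text{ for all }i\in\K_2\}.
\]
We deform \eqref{T} in two stages, through inward fields. First the removal rate $\lambda_i=\lambda$ is raised from $0$ to $1$ in all regions of $\K_2$. Then, with $\lambda=1$, the travel rates are scaled down to zero. At the end the regions are uncoupled and those of $\K_2$ have become regular. By Lemmas \ref{lem:index}(a) and \ref{lem:abs}, the final field has nonzero index on $\Omega_\alpha$.

We claim that for small $\alpha$ the deformation has no zero on $\partial\Omega_\alpha$. Otherwise, take a sequence of such zeros with $\alpha\to0$. For $i\notin\K_2$, limit points of $u^i$ are zeros of $h^i$, so $u^i\to\hat u^i$. For $i\in\K_2$ we have $x^i\to0$. The $\eta$-equations then give $u^i\to\hat u^i$, provided that $B^i$ was chosen small enough. Hence, along a subsequence, $\xi_i=\alpha w_i$ for a fixed $i\in\K_2$.

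On $\prod Y^j$ the unreachable regions have $x^j=0$. So region $i$ receives infecteds only from $\K_2$ and from DFAT regions with $\rn^j<1$, and its inflow is $O(\alpha^2)$. Multiplying its infected equations by $\psi^i$ gives $\lambda\xi_i=o(\xi_i)+O(\alpha^2)$. Thus $\lambda\to0$, we are in the first stage, and Lemma \ref{lem:exp} applies to all regions of $\K$. Since $\lambda\ge0$ and $\xi_j\le\alpha w_j$ on $\K_2$, equation \eqref{red} yields
\[
0\le\alpha^2\bigl(q_i(w)+o(1)\bigr),
\]
a contradiction. So \eqref{T} has nonzero index on $\Omega_\alpha$, and hence an equilibrium there.

Finally, a backward region has $\ind(h^i,B^i)=0$, as in the proof of Proposition \ref{prop:stab}. If $\K_2$ contains one, then \eqref{T} has index $0$ on $B$ for small $\alpha$. By additivity there is a second equilibrium in $B\setminus\overline{\Omega}_\alpha$.
\end{proof}

\begin{example}[The threshold is sharp]\label{ex:sharp}
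Take four regions with one infected class and with $\mathcal F^i$ depending only on $x$. Let $\dot x=x(1-x)$ with $\hat x=1$ in region $1$, and $\dot x=-x$ in regions $2$ and $4$. In region $3$ let $\dot x=x^2+\beta x^3$. Only infecteds travel, at rate $\alpha$ along $1\to2\to3$ and at rate $m\alpha$ along $3\to4$. Then $\K_2=\{3\}$ and $\sigma=2-m$. If the infected class of region $3$ equals $\alpha w$, the equilibrium equations reduce to
\[
w^2+\alpha\beta w^3-mw+\frac{1-\alpha}{1+\alpha}=0,
\]
and $w$ is bounded by (iii). For $m=2$ this reads $(w-1)^2+\alpha(\beta w^3-2)+O(\alpha^2)=0$. It has bounded solutions for small $\alpha>0$ if $\beta<2$, and none if $\beta>2$. So both outcomes occur at $\sigma=0$ with the same coefficients in \eqref{sigma}.
\end{example}

\begin{corollary}
Under the assumptions of this section, if all reachable regions with $\rn^i=1$ are forward, then $E^0$ survives for all proportions of travel. A backward region in $\K_1$ destroys it for all proportions. Otherwise, provided that $\sigma\ne0$, $E^0$ is destroyed if $\sigma>0$ and splits into at least two equilibria if $\sigma<0$.
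\end{corollary}

\section{Application to a multistrain model on $r$ patches}\label{sec:app}

In each region consider the multistrain example of \cite{KR},
\[
\dot S=\Lambda-\mu S-\sum_{q=1}^n\beta_qI_qS,\qquad
\dot I_q=\beta_qSI_q-\nu_qI_q,\qquad
\dot R=\sum_{q=1}^n\gamma_qI_q-\mu_RR .
\]
The parameters are positive, depend on the region, and satisfy $\nu_q>\gamma_q$. Strain $q$ has the local reproduction number $\rn^i_q=\beta_q\Lambda/(\mu\nu_q)$. We treat the absence of disease as an extra strain $\emptyset$ with $\rn^i_\emptyset=1$, and suppose for now that these $n+1$ numbers are distinct in each region.

A region then has one equilibrium for each $p$ with $\rn^i_p\ge1$. In it only strain $p$ is present, and $S=\Lambda/(\mu\rn^i_p)$. The block $J_{PP}$ is stable: for $p\ne\emptyset$ its $(S,I_p)$-part has negative trace and positive determinant. An absent strain $q$ contributes the eigenvalue $\nu_q(\rn^i_q/\rn^i_p-1)\ne0$. So $E^0$ is a choice of a strain $p(i)$ for every region. By Theorem \ref{th:reg}, it persists if and only if
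\begin{equation}\label{strain}
\rn^i_q<\rn^i_{p(i)}\quad\text{whenever $q\ne p(i)$ can travel to $i$ from a region $j$ with $p(j)=q$.}
\end{equation}

The criterion for irreducible transmission fails here in both directions. Take two regions and two strains, with all links present and $\rn_1^1>1$, $\rn_1^2<1<\rn_2^2$. The choice $(1,\emptyset)$ persists, although the disease free region is reachable and has reproduction number greater than one. If moreover $\rn_2^1>\rn_1^1$, the choice $(1,2)$ disappears, although no region is disease free.

\begin{theorem}
Let the network of each strain be strongly connected. For small full rates, the equilibria of the connected system correspond bijectively to the sets $X\subset\{1,\dots,n\}$ in which every member has the largest reproduction number among $X\cup\{\emptyset\}$ in at least one region. In particular there are at most $2^n$ equilibria, whatever the number of regions. Exactly one is asymptotically stable, and the others are unstable.
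\end{theorem}
\begin{proof}
Let $\mu_*$ be the least death rate, and let $N_*$ be the largest total population of a region at an equilibrium. Summing the equations of that region gives $\mu_*N_*\le\max_i\Lambda^i+d\|\alpha\|N_*$. So for small rates all equilibria lie in a fixed compact set, and Corollary \ref{cor:count} applies.

Let $X$ be the set of strains present in $E^0$. By strong connectivity, \eqref{strain} says that $p(i)$ maximizes $\rn^i_q$ over $X\cup\{\emptyset\}$ for every $i$. Hence $X$ determines $E^0$, and the sets that occur are those stated. Every $E^0$ is hyperbolic. It is stable exactly when each $p(i)$ maximizes $\rn^i_q$ over all strains, and this choice satisfies \eqref{strain}. Theorem \ref{th:reg} transfers stability and instability to the connected system.
\end{proof}

For a two-strain SIS model, coexistence at small dispersal rates was established in \cite{DIS}.

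Theorem \ref{th:main} also decides ties. Suppose that \eqref{strain} holds, except for one equality $\rn^i_q=\rn^i_{p(i)}$. If $p(i)=\emptyset$, then $\varphi(\xi)=\xi\bigl(\beta_q\Lambda/(\mu+\beta_q\xi)-\nu_q\bigr)<0$ for $\xi>0$, and $E^0$ persists. If $p(i)\ne\emptyset$, the region has a segment of equilibria containing both strains. Then $\varphi\equiv0$, and $E^0$ does not persist.

\section{Conclusion}

Whether an equilibrium survives all weak travel can be tested region by region, once the network has determined which compartments can be filled. A positive invasion exponent destroys the equilibrium and a negative one is harmless in a nonsingular region. At a simple zero eigenvalue the sign of one scalar function decides. For the irreducible models of Knipl and R\"ost with isolated disease free states, the condition $\rn^i<1$ is replaced by asymptotic stability of the disease free state. For fixed proportions of travel, backward regions at $\rn^i=1$ make the outcome depend on the proportions themselves, through the threshold $\sigma$.

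Our results have the following limits. When a region has a multiple zero eigenvalue, or (A4) fails, we have the necessary condition of Corollary \ref{cor:inv} and the sufficient condition of Proposition \ref{prop:ess}, but no equivalence. By Lemma \ref{lem:index}(b), the sufficient condition does cover every asymptotically stable equilibrium, however degenerate. For fixed proportions we assumed irreducible transmission and $a_i\ne0$, and the case $\sigma=0$ depends on terms of higher order, as Example \ref{ex:sharp} shows.

\begin{thebibliography}{99}
\bibitem{ADS} D. Angeli, P. De Leenheer, E. D. Sontag, A Petri net approach to the study of persistence in chemical reaction networks, Math. Biosci. 210 (2007) 598--618.
\bibitem{AAH} F. Avram, R. Adenane, A.-D. Halanay, Triangularity of the Jacobian on siphon faces, the Metzler property of its transversal component and other results, arXiv:2603.06778.
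\bibitem{BP} A. Berman, R. J. Plemmons, Nonnegative Matrices in the Mathematical Sciences, SIAM, 1994.
\bibitem{CS} C. Castillo-Chavez, B. Song, Dynamical models of tuberculosis and their applications, Math. Biosci. Eng. 1 (2004) 361--404.
\bibitem{Da} E. N. Dancer, On the indices of fixed points of mappings in cones and applications, J. Math. Anal. Appl. 91 (1983) 131--151.
\bibitem{DIS} J. T. Doumat\`e, T. B. Issa, R. B. Salako, Competition-exclusion and coexistence in a two-strain SIS epidemic model in patchy environments, arXiv:2308.10348.
\bibitem{DW} P. van den Driessche, J. Watmough, Reproduction numbers and sub-threshold endemic equilibria for compartmental models of disease transmission, Math. Biosci. 180 (2002) 29--48.
\bibitem{GNR} S. von der Gracht, E. Nijholt, B. Rink, Amplified steady state bifurcations in feedforward networks, arXiv:2105.02547.
\bibitem{Ho} J. Hofbauer, An index theorem for dissipative semiflows, Rocky Mountain J. Math. 20 (1990) 1017--1031.
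\bibitem{KM} S. Karlin, J. McGregor, Application of method of small parameters to multi-niche population genetic models, Theor. Popul. Biol. 3 (1972) 186--209.
\bibitem{KR} D. H. Knipl, G. R\"ost, Large number of endemic equilibria for disease transmission models in patchy environment, Math. Biosci. 258 (2014) 201--222; arXiv:1403.8032.
\bibitem{KR2} D. Knipl, G. R\"ost, Spatially heterogeneous populations with mixed negative and positive local density dependence, Theor. Popul. Biol. 109 (2016) 6--15.
\bibitem{KZ} M. A. Krasnosel'ski\u{\i}, P. P. Zabre\u{\i}ko, Geometrical Methods of Nonlinear Analysis, Springer, 1984.
\bibitem{Le} S. A. Levin, Dispersion and population interactions, Amer. Natur. 108 (1974) 207--228.
\bibitem{Sl} A. Slav\'{\i}k, Reaction--diffusion equations on graphs: stationary states and Lyapunov functions, Nonlinearity 34 (2021) 1854--1879.
\end{thebibliography}

\end{document}
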